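# Stability of hybrid chaos synchronization in ring-line and general delay-coupled networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Stability conditions are derived for complete synchronization in the ring-line network of Ikeda systems. For arbitrary networks with weakly chaotic nodes and long delay, we prove that the stability region is a disc, up to a thin boundary layer and a set of exponentially small capacity. An example shows that this exceptional set cannot be removed in general. For Ikeda networks we also obtain a sharp delay-independent criterion. In the ring-line network with equal strengths $m$ and damping $\alpha$, the threshold for positive motions is $m/\alpha\approx1.52$.

## 1 Introduction

Chaos synchronization underlies schemes for masked communication and for combining laser outputs. To be of use, a synchronous regime must both exist and be stable.

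Shahverdiev [1] studied a ring of three Ikeda systems feeding a line of two more. He gave equality of all ten feedback and coupling strengths as the existence condition, and observed synchronization numerically at one parameter set. Analytical stability conditions were left open. For driven Ikeda nodes, the usual sufficient condition is that damping exceed the feedback strength, see e.g. [2]. With equal strengths, this condition ceases to hold before the synchronous equilibrium loses stability.

In general, stability is decided by the master stability function $\Lambda(\gamma)$ at the eigenvalues $\gamma$ of the coupling matrix [3]. For long delay $\tau$, Flunkert, Yanchuk, Dahms and Schöll [4] argued that the stability region is a disc. Heiligenthal et al. [5] distinguished strong from weak chaos and gave the radius as $e^{-\tau\lambda_{\max}}$, where $\lambda_{\max}$ is the largest Lyapunov exponent of the synchronous motion; see also [6].

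Rigorous long-delay theory is available for equilibria and periodic orbits [7-9]. For chaotic motion, [4] uses a periodic-orbit expansion that exchanges the limits of long period and long delay. The derivation in [5] neglects a term of order $1/\tau$ in the variational equation. We know of no proof for chaotic motion.

In this paper we prove the disc law for ergodic synchronous motions, with explicit error bounds. We show that its pointwise form and the formula for the radius do not follow from the usual hypotheses. We then give a sharp delay-independent criterion for Ikeda networks.

The disc law rests on subharmonicity of Lyapunov exponents, an idea due to Herman [10] and Craig and Simon [11], combined with the classical Bernstein-Walsh and two-constants arguments [12]. The Ikeda criterion builds on the comparison of a delay equation with its feedback map [13]. It uses a weight modelled on the Ulam-von Neumann metric of the logistic map. For other adapted metrics in delay equations, see [14].

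Section 2 introduces the model and states the results. Section 3 contains the proofs and a discussion, and Section 4 concludes.

## 2 Hybrid ring-line topology

With $x_\tau=x(t-\tau)$ and $\alpha>0$, the network of [1] is

$$dx/dt=-\alpha x+m_1\sin x_\tau+m_6\sin z_\tau,\tag{1}$$
$$dy/dt=-\alpha y+m_2\sin y_\tau+m_7\sin x_\tau,\tag{2}$$
$$dz/dt=-\alpha z+m_3\sin z_\tau+m_8\sin y_\tau,\tag{3}$$
$$du/dt=-\alpha u+m_4\sin u_\tau+m_9\sin y_\tau,\tag{4}$$
$$dv/dt=-\alpha v+m_5\sin v_\tau+m_{10}\sin u_\tau.\tag{5}$$

The manifold $x=y=z=u=v$ is invariant exactly under the standard row-sum condition

$$m_1+m_6=m_2+m_7=m_3+m_8=m_4+m_9=m_5+m_{10}=\beta.\tag{6}$$

Equality of all strengths is therefore not necessary. We put $\mu=\beta/\alpha$ and assume $\mu>1$.

Under (6), the model belongs to the class

$$dx_i/dt=F(x_i)+\sum_{j=1}^N G_{ij}H(x_j(t-\tau)),\qquad \sum_jG_{ij}=1,\tag{7}$$

with $x_i\in\mathbb R^d$ and $F,H$ continuously differentiable. Synchronous solutions obey $ds/dt=F(s)+H(s_\tau)$. Fix an ergodic invariant probability measure of this equation with compact support, for example on a chaotic attractor. Averages with respect to it are written $\langle\cdot\rangle$.

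The function $\Lambda(\gamma)$, $\gamma\in\mathbb C$, is the largest Lyapunov exponent of

$$d\xi/dt=A(t)\xi+\gamma B(t)\xi_\tau,\qquad A=DF(s),\quad B=DH(s_\tau).\tag{8}$$

Theorems 1 and 2 use only that $(A,B)$ is a bounded stationary ergodic process. We write $\lambda_{\max}=\Lambda(1)$ and $\lambda_0=\Lambda(0)$. Chaos is called strong if $\lambda_0>0$ and weak if $\lambda_0<0$ [5]. Every motion other than an equilibrium has $\lambda_{\max}\ge0$, because $ds/dt$ is a recurrent solution of (8) with $\gamma=1$.

Let $G_\perp$ be the map induced by $G$ on $\mathbb R^N$ modulo $(1,\dots,1)$, and let $\rho$ be its spectral radius. Synchronization is called *stable* if the largest transverse Lyapunov exponent is negative. This holds exactly when all eigenvalues of $G_\perp$ lie in

$$\mathcal S=\{\gamma:\Lambda(\gamma)<0\},$$

see Section 3.1. Let $r_*$ be the radius of the largest open disc about the origin contained in $\mathcal S$, with $r_*=0$ if there is none.

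For Eqs. (1-5), the eigenvalues of $\beta G_\perp$ are $m_4$, $m_5$ and the roots of

$$\zeta^2-(m_1+m_2+m_3-\beta)\zeta+(m_1m_2m_3+m_6m_7m_8)/\beta=0.$$

Suppose all feedback strengths equal $(1-k)\beta$ and all coupling strengths equal $k\beta$, with $0\le k\le1$. Then $G_\perp$ has eigenvalues $1-k$ (twice) and $1-k+ke^{\pm2\pi i/3}$, so

$$\rho(k)=\max\{1-k,\ \sqrt{1-3k+3k^2}\}.\tag{9}$$

The equal strengths of [1] correspond to $k=1/2$, where $\rho$ takes its minimum $1/2$.

We measure small sets by logarithmic capacity, written cap. A set of capacity $c$ has area at most $\pi c^2$ and meets every line in length at most $4c$.

**Theorem 1.** *For every $\tau>0$ and $\Gamma>0$,*

$$\operatorname{cap}\big(\mathcal S\cap\{|\gamma|\le\Gamma\}\big)\le\min\{(\Gamma+1)e^{-\tau\lambda_{\max}},\ \Gamma e^{-\tau\lambda_0}\}.\tag{10}$$

*If $\lambda_{\max}\ge0$, then $r_*\le e^{-\tau\lambda_{\max}}$.*

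Thus, within any bounded region, strong chaos can synchronize only for an exponentially small set of eigenvalues.

To treat weak chaos, let $\Phi(t,t')$ be the propagator of $d\xi/dt=A\xi$. Choose $a>0$ and $b\ge\max\{a,\sup\|B\|\}$, and define

$$\kappa=\Big\langle\ln\max_{0\le t'\le t\le\tau}e^{a(t-t')}\|\Phi(t,t')\|\Big\rangle,\qquad L=\kappa+\ln\frac{2b}{a},\qquad T=\frac{a\tau}{2}-\kappa-\ln3.$$

**Theorem 2.** *Let $\lambda_{\max}\ge0$ and $T>0$. Then $e^{-L}\le r_*\le1$, and for all $1\le q\le e^T$ and $\varepsilon>0$ the following hold.*

*(a) For every $\gamma$ with $|\gamma|\ge r_*/q$,*
$$\tau\Lambda(\gamma)\le\ln(|\gamma|/r_*)+(L/T)\ln q.$$

*(b) For $|\gamma|\ge r_*/q$,*
$$\tau\Lambda(\gamma)\ge\ln(|\gamma|/r_*)-\varepsilon,$$
*except when $r_*/\gamma$ belongs to a set of capacity at most $2q\,e^{-\varepsilon(T-\ln q)/L}$.*

*(c) On every circle $|\gamma|=r>r_*$, the fraction of stable points is at most $2(r_*/r)^{T/L-1}$.*

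For Ikeda nodes, $A=-\alpha$. Taking $a=\alpha$ and $b=\beta$ gives

$$\kappa=0,\qquad L=\ln(2\mu),\qquad T=\alpha\tau/2-\ln3.\tag{11}$$

These constants are the same for every attractor, so it does not matter how the attractor changes with $\tau$. Section 3.3 gives a condition on general weakly chaotic nodes under which $T/L\to\infty$.

**Corollary.** *Consider the family (9) with $\alpha\tau>2\ln3$ and $\lambda_{\max}\ge0$. The radius $r_*$ does not depend on $k$, and synchronization is stable whenever $\rho(k)<r_*$. Among the $k$ with $\rho(k)\ge r_*e^\varepsilon$, those giving stable synchronization have total length at most $26\mu e^{-\varepsilon T/L}$, with $L,T$ as in (11).*

The exceptional sets cannot be dispensed with.

**Proposition.** *There are scalar equations (8) with $A=-1$, uniformly bounded periodic $B$, $\lambda_{\max}>0$ and $\tau\to\infty$ having either of the following properties.*

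*(i) $r_*\to1/(2e)$, but $\mathcal S$ contains an island near $\gamma=1/2$. For fixed $\varepsilon$ and large $\tau$, the exceptional set in Theorem 2(b) has capacity at least $e^{-C\varepsilon\tau}$, with $C$ an absolute constant.*

*(ii) $\tau\lambda_{\max}=1/10$, but $r_*\to1/e$ and $\Lambda(1/2)>0$. Thus $|\gamma|<e^{-\tau\lambda_{\max}}$ does not imply stability.*

Our last result requires no knowledge of the attractor. Put $f(s)=\mu\sin s$ with $\mu>\pi/2$. The fixed point of $f$ in $(\pi/2,\pi)$ is $s_*=\pi/2+\theta$, where $\mu\cos\theta=\pi/2+\theta$. The modulus of the slope there,

$$\Theta=\mu\sin\theta=s_*\tan\theta,$$

increases with $\mu$. It equals 2 when $\tan s_*=-s_*/2$, that is, at $\mu_c=\sqrt{s_*^2+4}\approx3.04$.

**Theorem 3.** *Consider (7) with $F(x)=-\alpha x$, $H(x)=\beta\sin x$ and all $G_{ij}\ge0$.*

*(a) Let $\pi/2<\mu\le\mu_c$, $J=[\pi-\mu,\mu]$ and $\rho\Theta<1$. Then for every $\tau>0$, all synchronous solutions in $J$ are uniformly exponentially stable in the transverse directions. Every solution of the nonlinear network whose initial histories lie in $J$ and are sufficiently close to one another synchronizes exponentially.*

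*(b) If $\mu>\pi/2$ and $\rho\Theta>1$, the synchronous solution $s_*$ is transversely unstable for all large $\tau$.*

For Eqs. (1-5) with all strengths equal to $m>\pi\alpha/4$, we have $\rho=1/2$ and $\mu=2m/\alpha$. The delay-independent stability condition is therefore

$$m/\alpha<\mu_c/2\approx1.52,\tag{12}$$

and the constant cannot be increased.

## 3 Proofs and discussions

Besides the basic properties of subharmonic functions, we use the following facts [12, Chapters 3 and 5]. The capacity of a set is the supremum of the capacities of its compact subsets.

**(F1)** A compact set $E$ of capacity $c>0$ carries a probability measure $\nu$ such that
$$g_E(w)=\int\ln|w-\zeta|\,d\nu(\zeta)-\ln c$$
is nonnegative everywhere and harmonic off $E$ (Frostman's theorem).

**(F2)** A set of capacity $c$ occupies a fraction at most $c/r$ of a circle of radius $r$. A map with Lipschitz constant $K$ multiplies capacity by at most $K$.

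### 3.1 The master stability function

Let $U_n(\gamma)$ be the solution operator of (8) over time $n\tau$, acting on continuous histories with the maximum norm. By Kingman's subadditive ergodic theorem,

$$P(\gamma):=\tau\Lambda(\gamma)=\lim_n P_n(\gamma)=\inf_nP_n(\gamma),\qquad P_n=n^{-1}\langle\ln\|U_n\|\rangle.$$

For $0\le t\le\tau$,

$$\xi(t)=\Phi(t,0)\xi(0)+\gamma\int_0^t\Phi(t,t')B(t')\xi(t'-\tau)\,dt'.\tag{13}$$

Hence $U_1$ is affine in $\gamma$, and $U_n$ is a polynomial in $\gamma$. Each $P_n$ is therefore subharmonic and at most $C+\ln(1+|\gamma|)$, with $C$ independent of $n$ and $\gamma$. The sequence $P_{2^j}$ decreases, and $P(0)=\tau\lambda_0$ is finite. So $P$ is subharmonic and

$$P(\gamma)\le C+\ln(1+|\gamma|).\tag{14}$$

By (14), the function $P(1/w)+\ln|w|$ is bounded above near $w=0$, and so extends subharmonically to the plane. Put $M(r)=\max_{|\gamma|=r}P(\gamma)$. The maximum principle, applied to $P$ and to this extension, gives

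$$M(r)\text{ is nondecreasing},\qquad M(r)-\ln r\text{ is nonincreasing}.\tag{15}$$

In particular $M$ is continuous, and $M(r_*)=0$ whenever $0<r_*<\infty$.

The line (4-5) can produce a Jordan block in $G_\perp$, so we justify the reduction to eigenvalues (compare [15]). The transverse exponent is given by the same infimum, with the matrix $G_\perp$ in place of $\gamma$. It is thus upper semicontinuous in $G_\perp$, and it is invariant under similarity. Every matrix is similar to matrices arbitrarily close to the diagonal matrix of its eigenvalues $\gamma_j$. Hence the exponent is at most $\max_j\Lambda(\gamma_j)$. Restricting to eigenvectors gives the reverse inequality.

### 3.2 Proof of Theorem 1

Let $E\subset\mathcal S\cap\{|\gamma|\le\Gamma\}$ be compact with capacity $c>0$. For $\delta>0$, the function $P-(1+\delta)g_E$ is subharmonic off $E$. Its upper limits on $E$ are negative, and by (14) it tends to $-\infty$ at infinity. It is therefore nonpositive everywhere. Letting $\delta\to0$, we get for any $\gamma_0$

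$$P(\gamma_0)\le g_E(\gamma_0)\le\ln\frac{\Gamma+|\gamma_0|}{c}.$$

The choices $\gamma_0=1$ and $\gamma_0=0$ give (10).

For $r\le1$, (15) gives $M(r)\ge M(1)+\ln r\ge\tau\lambda_{\max}+\ln r$. Hence $M(e^{-\tau\lambda_{\max}})\ge0$, which bounds $r_*$. ∎

### 3.3 Proof of Theorem 2 and the Corollary

The idea is to bound $P$ on an exponentially small circle. Then $P-\ln|\gamma|$ is bounded above on a very wide annulus, which forces it to be nearly constant outside a small set.

*Step 1: a small circle.* Put $R=3e^T=e^{a\tau/2-\kappa}$ and

$$r_1=\frac{a}{2b}e^{-a\tau/2}=\frac{e^{-L}}{R}.$$

Let $K\ge1$ be the maximum in the definition of $\kappa$, and set $\eta(t)=e^{at/2}\xi(t)$. For $|\gamma|\le r_1$ and $0\le t\le\tau$, (13) yields

$$|\eta(t)|\le K\Big[e^{-at/2}+\frac a2\int_0^te^{-a(t-t')/2}dt'\Big]\max_{[-\tau,0]}|\eta|=K\max_{[-\tau,0]}|\eta|.$$

Iterating over delay intervals and averaging the logarithm gives $M(r_1)\le\kappa-a\tau/2=L+\ln r_1<0$. By (15),

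$$P(\gamma)\le L+\ln|\gamma|\qquad\text{for }|\gamma|\ge r_1.$$

Thus $r_*\ge e^{-L}$, while $r_*\le1$ by Theorem 1.

*Step 2: the upper bound.* The function

$$Q(w)=P(r_*/w)+\ln|w|$$

extends subharmonically to the plane. At $w=r_*/\gamma$ it equals $\tau\Lambda(\gamma)-\ln(|\gamma|/r_*)$. If $|w|\le R$, then $|\gamma|\ge r_1$, so Step 1 gives

$$Q\le L+\ln r_*\le L\ \text{ on }|w|\le R,\qquad \max_{|w|=1}Q=M(r_*)=0.$$

By the maximum principle, $Q\le0$ on $|w|\le1$, and $Q\le L\ln|w|/\ln R$ on $1\le|w|\le R$. Since $\ln R>T$, this proves (a).

*Step 3: the lower bound.* Let $E$ be a compact subset of $\{|w|\le q:Q(w)<-\varepsilon\}$, with capacity $0<c\le q$. Choose $w_0$ with $|w_0|=1$ and $Q(w_0)=0$. By (F1),

$$g_E\ge X:=\ln\frac{R-q}{c}>0\ \text{ on }|w|=R,\qquad g_E(w_0)\le Y:=\ln\frac{2q}{c}.$$

The function $Q+\varepsilon-(L+\varepsilon)g_E/X$ is subharmonic on $\{|w|<R\}\setminus E$ and has nonpositive upper limits on the boundary. It is therefore nonpositive at $w_0$. This gives $\varepsilon X\le(L+\varepsilon)Y$, so

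$$LY\ge\varepsilon(X-Y)=\varepsilon\ln\frac{R-q}{2q}\ge\varepsilon(T-\ln q).$$

Hence $c=2qe^{-Y}\le2q\,e^{-\varepsilon(T-\ln q)/L}$, which proves (b).

For (c), take $q=1$ and $\varepsilon=\ln(r/r_*)$. Every stable point of $|\gamma|=r$ is then exceptional, and (F2) applies on the circle $|w|=r_*/r$. ∎

*Proof of the Corollary.* Equation (8) does not involve $k$, which gives the first two assertions. Let $Z=\{\gamma\in\mathcal S:r_*e^\varepsilon\le|\gamma|\le1\}$. All points of $Z$ are exceptional in (b) with $q=1$. On $|w|\ge r_*$, the map $w\mapsto r_*/w$ has Lipschitz constant $1/r_*\le2\mu$. Thus $\operatorname{cap}Z\le4\mu e^{-\varepsilon T/L}$, and $Z$ meets each line in length at most $16\mu e^{-\varepsilon T/L}$.

For each $k$ in question, $1-k$ or $1-k+ke^{2\pi i/3}$ lies in $Z$. These points move along lines with speeds $1$ and $\sqrt3$. Finally, $16(1+1/\sqrt3)<26$. ∎

*General weak chaos.* Under the uniform estimate $\|\Phi(t,t')\|\le K_0e^{-a(t-t')}$ used in [5], we have $\kappa\le\ln K_0$. Much less is needed. Let $\|A\|\le a_0$, and let $p_\ell$ be the probability that $\|\Phi(\ell,0)\|>e^{-a\ell}$. Cutting $[t',t]$ at the multiples of $\ell$ leaves full blocks and at most two end pieces. Summing the positive contributions of all blocks in $[0,\tau]$ gives

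$$\kappa/\tau\le(a+a_0)(p_\ell+2\ell/\tau).$$

With $a,a_0,b$ fixed, it follows that $T/L\to\infty$ whenever $p_\ell\to0$ for some $\ell=o(\tau)$. It is thus enough that the finite-time exponents of $A$ settle below $-a$ on times short compared with the delay.

### 3.4 Proof of the Proposition

Take $n\ge3$, $\tau=(n-2)\ln2$ and $A=-1$. Let $B$ have period $(n+1)\tau$, with $B=0$ on $[0,\tau)$ and $B=-4n/\tau$ on $[\tau,(n+1)\tau)$. These coefficients are uniformly bounded. A uniformly distributed phase makes them stationary and ergodic.

The solution for $t\ge0$ depends only on $\xi(0)$. The method of steps gives $\xi((n+1)\tau)=\Pi(\gamma)\xi(0)$, where

$$\Pi(\gamma)=e^{-(n+1)\tau}\sum_{j=0}^n\frac{(-\gamma n2^n)^j(n+1-j)^j}{j!},\qquad P(\gamma)=\frac{\ln|\Pi(\gamma)|}{n+1}.$$

The term $j=n$ equals $e^{-\tau}(-4n\gamma)^n/n!$. The ratio of the term $j=n-i$ to it is

$$(-\gamma)^{-i}\,2^{-ni}(i+1)^{n-i}\frac{n!}{(n-i)!\,n^i}.$$

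For $i=1$ this is $-1/(2\gamma)$. For $i\ge2$ we have $i+1\le3^{i/2}$, so its modulus is at most $[(\sqrt3/2)^n/|\gamma|]^i$. Therefore, uniformly on compact sets avoiding $0$,

$$\Pi(\gamma)=\frac{e^{-\tau}(-4n\gamma)^n}{n!}\Big(1-\frac1{2\gamma}+o(1)\Big).$$

By Stirling's formula, $P(\gamma)\to\ln(2e|\gamma|)$ locally uniformly for $\gamma\ne0,1/2$. Hence $\lambda_{\max}>0$ for large $n$, and the maximum principle gives $r_*\to1/(2e)$.

The last factor changes sign near $1/2$, so it has a real zero $\gamma_n\to1/2$. Its derivative is bounded there by Cauchy's estimate. On the disc $|\gamma-\gamma_n|\le e^{-2\varepsilon n}$ we thus have

$$P(\gamma)\le\ln(|\gamma|/r_*)-2\varepsilon+o(1).$$

This gives the capacity bound in (i). With $\varepsilon=1$ it gives the stable island.

For (ii), the intermediate value theorem provides real $\gamma_n'\to1/2$ with $P(\gamma_n')=1/10$. Replace $B$ by $\gamma_n'B$. The new equation has $\tau\lambda_{\max}=1/10$, $r_*\to1/e$ and $\tau\Lambda(1/2)\to\ln(e/2)>0$. ∎

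### 3.5 Proof of Theorem 3

We construct a concave weight in which $f$ stretches nowhere more than at its fixed point.

**Lemma.** *Let $0<\Theta\le2$, and put*
$$h^2=\theta^2+(1+\Theta)\theta\tan\theta,\qquad W(s)=\sqrt{h^2-(s-\pi/2)^2}.$$
*Then $f(J)\subset J$, the function $W$ is positive and concave on $J$, and*
$$|f'(s)|\,W(s)\le\Theta\,W(f(s))\qquad\text{for }s\in J.\tag{16}$$

*Proof.* Since $\pi/2<\mu<\pi$, we have $\mu\sin\mu\ge(2\mu/\pi)(\pi-\mu)\ge\pi-\mu$. Hence $f(J)=[\mu\sin\mu,\mu]\subset J$.

We have $0.877<\tan0.72<0.88$ and $0.877(\pi/2+0.72)>2$. So $\Theta\le2$ implies $\theta<0.72$, and

$$h^2<2.42<\pi^2/4,\qquad\theta\cot\theta>0.81,\qquad\theta\tan\theta=\theta\cot\theta\,\frac{\Theta^2}{s_*^2}>0.15\,\Theta^2.\tag{17}$$

Put $\sigma=\sin s\in[0,1]$ and $\varphi=\arccos\sigma=|s-\pi/2|$. The squared form of (16) is $D(\sigma)\ge0$, where

$$D(\sigma)=\Theta^2\big[h^2-(\mu\sigma-\pi/2)^2\big]-\mu^2(1-\sigma^2)(h^2-\varphi^2).$$

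Differentiation gives

$$D'=-2\Theta^2\mu(\mu\sigma-\pi/2)+2\mu^2\sigma(h^2-\varphi^2)-2\mu^2\varphi\sin\varphi,$$
$$D''=2\mu^2\big[h^2+1-\Theta^2+3\varphi\cot\varphi-\varphi^2\big].$$

At $\sigma_*=\cos\theta$ we have $\varphi=\mu\sigma_*-\pi/2=\theta$. Therefore $D(\sigma_*)=0$ and

$$D'(\sigma_*)=2\mu\theta\big[-\Theta^2+\Theta(1+\Theta)-\Theta\big]=0.$$

By (17), $D''(\sigma_*)>2\mu^2(3.43-0.85\,\Theta^2)>0$.

Since $3\varphi\cot\varphi-\varphi^2$ decreases in $\varphi$, $D''$ increases with $\sigma$. So for some $\sigma_1\in[0,\sigma_*)$, the function $D$ is concave on $[0,\sigma_1]$ and strictly convex on $[\sigma_1,1]$. The double zero at $\sigma_*$ gives $D\ge0$ on $[\sigma_1,1]$ and $D(1)>0$. Also

$$D(0)=(\mu^2-\Theta^2)(\pi^2/4-h^2)>0,$$

so concavity gives $D\ge0$ on $[0,\sigma_1]$.

Finally, $D(1)>0$ means $h>\mu-\pi/2$. Thus $W$, whose graph is a semicircle, is positive and concave on $J$. ∎

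*Linear stability.* By variation of constants, each $x_i(t)$ is a convex combination of $x_i(0)$ and earlier values of the $f(x_j)$. Solutions with histories in $J$ therefore stay in $J$.

Let $s$ be any synchronous solution in $J$, so that $ds/dt=\alpha(f(s_\tau)-s)$. Transverse perturbations obey

$$d\xi/dt=-\alpha\xi+\alpha f'(s_\tau)G_\perp\xi_\tau.\tag{18}$$

Choose a norm in which $\chi=\|G_\perp\|<1/\Theta$, and put $p=|\xi|/W(s)$. By (16), for almost all $t>0$,

$$d|\xi|/dt\le-\alpha|\xi|+\alpha\chi\Theta\,W(f(s_\tau))\,p_\tau.$$

Concavity of $W$ gives

$$dW(s)/dt=\alpha W'(s)\big(f(s_\tau)-s\big)\ge\alpha\big[W(f(s_\tau))-W(s)\big].$$

Together these yield

$$\frac{dp}{dt}\le\alpha\frac{W(f(s_\tau))}{W(s)}\,(\chi\Theta\,p_\tau-p).\tag{19}$$

We finish with Halanay's comparison argument. Let $c_0=\min_JW/\max_JW$, and choose $\delta>0$ with $\delta<\alpha c_0(1-\chi\Theta e^{\delta\tau})$. Take any $K>\max_{[-\tau,0]}p$. Suppose $p$ first reaches $Ke^{-\delta t}$ at a time $t_1>0$. Near $t_1$, the right side of (19) is smaller than the derivative of $Ke^{-\delta t}$, a contradiction. Hence

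$$|\xi(t)|\le c_0^{-1}e^{-\delta t}\max_{[-\tau,0]}|\xi|,$$

uniformly in $s$.

*Nonlinear stability.* Choose $t_0$ so that (18) contracts histories by a factor $1/4$ over time $t_0$, for every $s$. Let $\Delta$ be the class of $(x_1,\dots,x_N)$ modulo $(1,\dots,1)$, and let $d_0$ be the norm of its initial history. Let $s$ be the synchronous solution with the initial history of $x_1$.

Gronwall's inequality gives $|x_i-s|\le Cd_0$ on $[-\tau,t_0]$. By Taylor's formula, $\Delta$ solves (18) there up to a forcing $O(d_0^2)$, with constants independent of the histories. Its history at time $t_0$ thus has norm at most $d_0/4+C'd_0^2\le d_0/2$ for small $d_0$. Since the solution stays in $J$, this step can be repeated indefinitely. This proves (a).

*Sharpness.* At $s=s_*$, take an eigenvalue $\gamma$ of $G_\perp$ with $|\gamma|=\rho$. Solutions $e^{\zeta t/\tau}$ of (8) correspond to roots of

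$$\zeta/(\alpha\tau)+1+\Theta\gamma e^{-\zeta}=0.$$

As $\tau\to\infty$, the left side converges locally uniformly to a function with a zero on the line $\operatorname{Re}\zeta=\ln(\rho\Theta)>0$. Hurwitz's theorem gives (b). ∎

### 3.6 Discussion

With equal strengths, the usual condition $m<\alpha$ means $\mu<2$. The equilibrium $s_*$ can lose stability within the synchronization manifold only when $\Theta>1$, that is, for $\mu$ above about $2.26$. Condition (12) goes well beyond this onset. It includes $\mu=3$, where the feedback map is chaotic in the sense of Li and Yorke, as the orbit $\arcsin(\pi/6)\mapsto\pi/2\mapsto3\mapsto3\sin3<\pi/6$ shows. Theorem 3 covers every synchronous motion in $J$, including unstable periodic orbits, so it also excludes bubbling.

Table I. Comparison with earlier results.

| Question | Earlier result | This paper |
|---|---|---|
| Ring-line stability | One simulation [1] | Corollary and Eq. (12) |
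| Delay-independent condition, equal strengths | $m<\alpha$ for driven nodes [2] | Sharp threshold $m/\alpha\approx1.52$ for motions in $J$ |
| Disc law | Proved for equilibria and periodic orbits; formal for chaos [4,7-9] | Proved for ergodic motions, with explicit errors |
| Radius $e^{-\tau\lambda_{\max}}$ | Formal derivation [5] | Proved as an upper bound; equality can fail for (8) |
| No synchronization of strong chaos | Formal derivation [4,5] | Proved outside an exponentially small set |

The results have three limits. First, they apply to whatever synchronous motions occur, but we do not prove that the Ikeda delay equation has a chaotic attractor. Second, the Proposition concerns the class of equations (8), and we do not claim that an Ikeda attractor produces stability islands. Third, the particular point $\alpha=2$, $\tau=3$, $m=5$ simulated in [1] remains undecided analytically. There $\mu=5>\mu_c$, and our lower bound on $r_*$ does not reach $1/2$.

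## 4 Conclusions

We have obtained analytical stability conditions for the hybrid ring-line network of Ikeda systems as special cases of theorems for arbitrary topologies. For weak chaos and long delay, the law $\tau\Lambda(\gamma)\approx\ln(|\gamma|/r_*)$ holds outside an exponentially small set, and this order of smallness is optimal. Up to that set, a single number $r_*$ determines which topologies synchronize.

For positive Ikeda motions with $\pi/2<\mu\le\mu_c$, the explicit inequality $\rho\Theta<1$ guarantees local synchronization at every delay and cannot be improved. Among ring-line networks with a common feedback strength and a common coupling strength, the equal strengths used in [1] minimize $\rho$ and so give the largest margin in both criteria.
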